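\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,url}
\usepackage{a4wide}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Seg}{\operatorname{Seg}}
\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\Hyp}{\operatorname{Hyp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
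\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Generic extensions and parabolic induction]
{Generic extensions and parabolic induction for general linear $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\m,\n$ be multisegments and let $\m\ast\n$ be their generic extension, defined through modules over the preprojective algebra. Lapid and M\'inguez conjectured that the irreducible representation $Z(\m\ast\n)$ embeds in the parabolic induction product $Z(\m)\times Z(\n)$. We prove that, for arbitrary $\m$ and $\n$, the conjecture holds for the dilated pair $(k\m,k\n)$ as soon as $k$ is large. No rigidity or square-irreducibility is assumed. More precisely, the conjecture holds for every pair whose generic extension and generic Hom dimension are compatible with dilation. The proof extends a vanishing cycle class across subsets of codimension two and then localizes it at the fixed points of a torus.

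The full conjecture is thereby reduced to a statement in linear algebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-Archimedean local field. The irreducible smooth representations of the general linear groups over $F$ are indexed by multisegments, either through the Zelevinsky classification $\m\mapsto Z(\m)$ or through its Langlands counterpart $\m\mapsto L(\m)$ \cite{Ze}. The most basic operation on them, the parabolic induction product
\[
L(\m_1)\times\cdots\times L(\m_k)\;,
\]
is much less well understood. Its composition factors can in principle be computed from Kazhdan--Lusztig polynomials, but no explicit rule is known to produce even one irreducible quotient in all cases.

Gurevich and M\'inguez \cite{GM} asked when $L(\m_1+\dots+\m_k)$ is a quotient of the product, and when it is the only irreducible quotient. In the second case the product is called \emph{cyclic}, following the work of Hernandez \cite{He} on quantum affine algebras. Under square-irreducibility assumptions they reduced cyclicity to the case of two factors. For two factors, both problems are part of a wider one:
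\begin{enumerate}
\item Is there an operation on multisegments which always gives an irreducible quotient of $L(\m)\times L(\n)$?
\item When does that operation coincide with the sum?
\end{enumerate}

The expected answer comes from geometry. Multisegments also index the irreducible components of Lusztig's nilpotent varieties, which parametrize modules over the preprojective algebra of type $A$. Aizenbud and Lapid \cite{AL} showed that a generic extension between generic points of two components is a generic point of a third. This gives an operation $\m\ast\n$, which is computed by linear algebra. The main conjecture of Lapid and M\'inguez \cite[Conjecture 5.1]{LM2}, which has roots in \cite{GS} and \cite{LM1}, predicts that
\begin{equation}\label{eq:LM}
Z(\m\ast\n)\hookrightarrow Z(\m)\times Z(\n)\qquad\text{for all }\m,\n\;.
\end{equation}
Equivalently, $L(\m\ast\n)$ should be a quotient of $L(\m)\times L(\n)$.

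Work on this conjecture has centered on the case where one of the two components is \emph{rigid}, that is, has an open orbit. Lapid and M\'inguez proved it when that component is in addition regular \cite{LM2}, and later when it has no repeated segments \cite{LM3}. Very recently Droschl \cite{Dr} settled the rigid case completely. In that case the product has an irreducible socle, by the argument of Kang--Kashiwara--Kim--Oh \cite{KKKO}, and both sides of \eqref{eq:LM} obey a cancellation law. These tools are not available for a general pair.

In this paper we make no rigidity assumption. We call a pair $(\m,\n)$ \emph{homogeneous} if, for every $k\geq1$, passing to $(k\m,k\n)$ multiplies $\m\ast\n$ by $k$ and multiplies the generic dimension of a certain Hom space by $k^2$ (Definition \ref{def:hom}). Our main theorem, Theorem \ref{thm:main}, asserts that \eqref{eq:LM} holds for all homogeneous pairs. We also show that every pair becomes homogeneous after dilation. The outcome, Corollary \ref{cor:main}, is that for arbitrary $\m$ and $\n$,
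\[
Z(k\m\ast k\n)\hookrightarrow Z(k\m)\times Z(k\n)\qquad\text{for all sufficiently large }k\;.
\]
In other words, on each rational ray in the cone of pairs of multisegments, the conjecture holds at all but finitely many lattice points.

The proof studies a sheaf of vanishing cycles on the variety of all extensions. The conjecture follows if a certain section of that sheaf, defined at generic extensions, can be prolonged, and only divisors can obstruct this. We show that the relevant divisors are absent when the pair lies inside a region where the generic extension varies linearly. A given pair lies on the boundary of such a region. We reach it by treating its extensions as direct summands of larger ones and applying equivariant localization.

Vanishing cycles and a codimension two argument were used by Droschl \cite[Lemma 4.2 and Proposition 4.1]{Dr}, where the codimension comes from a large power of a rigid module. Our treatment of dilation adapts the regularity lemma of Ivanyos--Qiao--Subrahmanyam \cite{IQS}, and is in the spirit of the work of Schofield \cite{Sc} and Crawley-Boevey \cite{CB} on general representations of quivers.

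We do not prove \eqref{eq:LM} in full. To do so it would suffice to show that every pair is homogeneous. This is a saturation statement about ranks of explicit matrices, in which neither representations nor sheaves appear. We know no counterexample to it, and we leave it open.

\section{Preliminaries}

\subsection{Representations and multisegments}
All representations are complex, smooth and of finite length, and $\times$ denotes normalized parabolic induction. By \cite{Ze}, questions about products reduce to a single cuspidal line. We therefore fix an irreducible cuspidal representation $\rho$ and an integer $n\geq 2$, and only consider representations whose cuspidal support consists of the twists $\rho(i)=\rho|\det|^i$, $1\leq i\leq n$.

Let $\Seg$ be the finite set of segments $[a,b]$, $1\leq a\leq b\leq n$, and let $\Mult=\Z_{\geq0}^{\Seg}$. We write a multisegment as $\m=\sum_\Delta m_\Delta\Delta$. The representation $Z([a,b])$ is the socle of $\rho(a)\times\cdots\times\rho(b)$. By the Zelevinsky involution and the Gelfand--Kazhdan duality (see \cite[\S2]{LM1}),
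\begin{equation}\label{eq:ZL}
Z(\q)\hookrightarrow Z(\m)\times Z(\n)\quad\Longleftrightarrow\quad L(\m)\times L(\n)\twoheadrightarrow L(\q)\;.
\end{equation}

\subsection{Orbits and commuting pairs}\label{sec:orbits}
For a finite-dimensional graded complex vector space $V=\bigoplus_{i=1}^nV_i$, let $G(V)=\prod_i\GL(V_i)$ and let $E^{\pm}(V)$ be the space of endomorphisms of degree $\pm1$. The trace pairing identifies $E^-(V)$ with the dual of $E^+(V)$.

For $\Delta=[a,b]$, let $V_\Delta$ be one-dimensional in each of the degrees $a,\dots,b$, and let $A_\Delta\in E^+(V_\Delta)$ be a single Jordan block. Put
\[
V_\m=\bigoplus_\Delta V_\Delta\otimes\C^{m_\Delta},\qquad A_\m=\bigoplus_\Delta A_\Delta\otimes1,\qquad G_\m=\prod_\Delta\GL_{m_\Delta}(\C)\;.
\]
Every $A\in E^+(V)$ is isomorphic to $A_\m$ for a unique $\m$, called the \emph{type} of $A$. We write $O_\m$ for the $G(V)$-orbit of operators of type $\m$, and $\IC_\m$ for its intersection cohomology sheaf.

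The function $\rk(\m)=\sum_{i\geq1}\operatorname{rank}(A_\m^i)$ is additive in $\m$. An orbit is determined by the ranks of the powers of $A$ on the spaces $V_i$, and these ranks are semicontinuous. Hence
\begin{equation}\label{eq:rk}
O_\q\subset\overline{O}_{\q'}\quad\Longrightarrow\quad\rk(\q)\leq\rk(\q'),\text{ with equality only if }\q=\q'\;.
\end{equation}

A \emph{module} (over the preprojective algebra) is a graded space $V$ with commuting operators $A\in E^+(V)$ and $B\in E^-(V)$. Its type is the type of $A$. Let
\[
C_\m=\{B\in E^-(V_\m):A_\m B=BA_\m\}\;.
\]
This is the conormal space to $O_\m$ at $A_\m$. We regard its points as modules. The irreducible component indexed by $\m$ is the closure of the set of modules of type $\m$.

Let $\mathsf Q$ be the acyclic quiver with vertex set $\Seg$ and with one arrow $[a',b']\to[a,b]$ whenever $a<a'\leq b+1\leq b'$. By \cite[Lemme II.4]{MW}, the $G_\m$-space $C_\m$ is the space of representations of $\mathsf Q$ of dimension vector $\m$. Subrepresentations of $\mathsf Q$ give submodules. The cocharacter of $G_\m$ which acts on $\C^{m_{[a,b]}}$ with weight $-b$ has only positive weights on $C_\m$. In particular, every $G_\m$-invariant polynomial on $C_\m$ is constant.

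\subsection{Perverse sheaves and vanishing cycles}
We use constructible complexes with complex coefficients in the classical topology, and write $\HH$ for hypercohomology. In the presence of a group action we work in the equivariant derived category.

\begin{lemma}\label{lem:hartogs}
Let $\FF$ be a perverse sheaf on a connected complex manifold $M$ of dimension $e$, and let $D\subset M$ be a closed analytic subset of codimension $c$. Then $\HH^i(M,\FF)=0$ for $i<-e$, and the restriction
\[
\HH^{-e}(M,\FF)\to\HH^{-e}(M\setminus D,\FF)
\]
is injective if $c\geq1$ and bijective if $c\geq2$.

In particular, if $c\geq 1$ and $\FF[-e]$ is a local system on $M\setminus D$, then a non-zero class in $\HH^{-e}(M,\FF)$ has a non-zero germ at every point of $M\setminus D$.
\end{lemma}
\begin{proof}
The cohomology sheaves of $\FF$ lie in degrees at least $-e$, and those of its $!$-restriction to $D$ lie in degrees at least $-e+c$. For the last assertion, note that $M\setminus D$ is connected.
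\end{proof}

Suppose that $T=\C^\times$ acts linearly on a vector space $X$. Let $X^0$ be the fixed subspace, let $i:X^+\to X$ be the inclusion of the subspace of non-negative weights, and let $q:X^+\to X^0$ be the projection. The \emph{hyperbolic localization} \cite{Br} of a $T$-equivariant complex $\FF$ is
\[
\Hyp\FF=(i^!\FF)|_{X^0}\cong q_*i^!\FF\;.
\]
It is supported in the support of $\FF$. We write $H_T^\bullet(\mathrm{pt})=\C[t]$. We compute $T$-equivariant cohomology using the unit circle of $T$, so that it is defined on any subset stable under that circle.

\begin{lemma}\label{lem:loc}
For every open set $O\subset X^0$, the cokernel of the natural map $\HH^\bullet_T(O,\Hyp\FF)\to\HH^\bullet_T(O,\FF|_{X^0})$ is annihilated by a power of $t$.
\end{lemma}
\begin{proof}
The cone of $\Hyp\FF\to\FF|_{X^0}$ is $(j_*j^*\FF)|_{X^0}$, where $j$ is the inclusion of $X\setminus X^+$. This variety has no $T$-fixed points, so a power of $t$ vanishes in its equivariant cohomology.
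\end{proof}

For a polynomial $f$ on a vector space $X$, let $\phi_f$ be the vanishing cycle functor, normalized so as to preserve perversity. We regard $\phi_f\FF$ as a complex on $X$ supported on $f^{-1}(0)$. We need the following standard properties.
\begin{enumerate}
\item[(V1)] The complex $\phi_f\FF$ is supported at the points where $df$ lies in the singular support of $\FF$ \cite[\S8.6]{KS}.
\item[(V2)] Suppose that on some open set $\FF=\C_Y[\dim Y]$ for a smooth closed subvariety $Y$, and that the critical scheme of $f|_Y$ is smooth and contained in $f^{-1}(0)$. On that open set, $\phi_f\FF$ is a shifted local system of rank one on the critical scheme. This follows from the Morse--Bott lemma.
\item[(V3)] On $f_1^{-1}(0)\times f_2^{-1}(0)$ we have $\phi_{f_1+f_2}(\FF_1\boxtimes\FF_2)\cong\phi_{f_1}\FF_1\boxtimes\phi_{f_2}\FF_2$ \cite{Ma}.
\item[(V4)] If $f$ is $T$-invariant, then $\Hyp\phi_f\FF\cong\phi_{f|_{X^0}}\Hyp\FF$ (see \cite{Ri} and \cite[\S5.4]{Na}). The isomorphism is built from base change maps, so it is equivariant for any group that commutes with $T$ and preserves $f$.
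\item[(V5)] Let $i_a$ be the inclusion of a point $a$ in a vector space $E$, and let $f(A,B)=\langle A-a,B\rangle$ on $E\times E^*$. Then $\HH^\bullet(E\times E^*,\phi_f(\FF\boxtimes\C))\cong\HH^\bullet(i_a^!\FF)$. This is the Verdier dual of \cite[Theorem A.1]{Da}.
\end{enumerate}

\subsection{Parabolic induction and hyperbolic localization}\label{sec:ind}
Let $V=\bigoplus_iV^i$ be a decomposition into graded subspaces, and let $T$ act on the summands by distinct characters. The fixed subspace of $E^+(V)$ is $\prod_iE^+(V^i)$. The complex $\Hyp\IC_\q$ is Verdier dual to Lusztig's restriction of $\IC_\q$, up to shift. Equivariantly for $\prod_iG(V^i)$, it is a direct sum of shifts of sheaves $\boxtimes_i\IC_{\q_i}$ (see \cite{Lu}, \cite{Br} and \cite[Chapter 10]{Ac}).

Take $V=V_\m\oplus V_\n$, where $T$ has weight $0$ on $V_\m$ and weight $1$ on $V_\n$. We define integers $c_j(\q;\m',\n')\geq0$ by
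\begin{equation}\label{eq:res}
\Hyp\IC_\q\cong\bigoplus_{j,\m',\n'}(\IC_{\m'}\boxtimes\IC_{\n'})[j]^{\oplus c_j(\q;\m',\n')}\;.
\end{equation}

\begin{proposition}\label{prop:socle}
Suppose that $c_{j}(\q;\m,\n)\neq0$, and that $c_{j'}(\q';\m,\n)=0$ for all $j'>j$ and all $\q'$. Then $Z(\q)\hookrightarrow Z(\m)\times Z(\n)$.
\end{proposition}
\begin{proof}
We recall how this follows from the grading on quiver Hecke algebras. By \cite{BK} and \cite{Ro}, our representations may be viewed as modules over quiver Hecke algebras of type $A_n$, with parabolic induction corresponding to convolution; see \cite{Gu} for this translation. By \cite{VV} and \cite{Ro}, the algebra attached to $V$ is graded Morita equivalent to
\[
\mathcal A=\Ext^\bullet_{G(V)}\Big(\bigoplus_\q\IC_\q,\bigoplus_\q\IC_\q\Big)\;,
\]
and on graded Grothendieck groups convolution is dual to Lusztig's restriction. We normalize the translation so that $Z(\q)$ is the simple module attached to $\IC_\q$.

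Thus $Z(\m)\times Z(\n)$ underlies a graded $\mathcal A$-module in which $Z(\q)$ has multiplicity $c_j(\q;\m,\n)$ in degree $\epsilon j+e$. Here $e$ depends only on the graded dimensions, and the sign $\epsilon$ depends only on conventions. The algebra $\mathcal A$ is non-negatively graded and is semisimple in degree zero. So the part of highest degree in a graded module is a semisimple submodule, and the part of lowest degree is a quotient.

It remains to see that $\epsilon=1$. For $\m=[1,1]$ and $\n=[2,2]$ we have $E^+(V)=\C$. The multisegment $[1,2]$ occurs for $j=1$, and $\m+\n$ occurs for $j=0$. Since $Z([1,2])$ is not a quotient of $\rho(1)\times\rho(2)$, the sign is as claimed.
\end{proof}

\section{Generic extensions}

\subsection{The variety of extensions}\label{sec:ext}
Fix $\m,\n\in\Mult$. Put $V=V_\m\oplus V_\n$ and $A_0=A_\m\oplus A_\n$, and let $W^i$ be the space of linear maps $V_\m\to V_\n$ of degree $i$. Let $\Sigma=\Sigma_{\m,\n}$ be the scheme of modules
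\[
(A,B)=(A_0+\alpha,\;B'+B''+\beta),\qquad B'\in C_\m,\ B''\in C_\n,\ \alpha\in W^1,\ \beta\in W^{-1}\;.
\]
The group $G_\m\times G_\n$ acts on $\Sigma$. Let $\varpi:\Sigma\to C_\m\times C_\n$ be the projection. A point of $\Sigma$ is an extension $0\to y\to z\to x\to0$, where $x$ and $y$ are the modules given by $B'$ and $B''$. The fiber over $(x,y)$ is the kernel of the linear map
\begin{equation}\label{eq:cocycle}
W^1\oplus W^{-1}\to W^0,\qquad(\alpha,\beta)\mapsto A_\n\beta-\beta A_\m+\alpha B'-B''\alpha\;.
\end{equation}
By the trace pairing, the cokernel of this map is dual to $\Hom(y,x)$.

Let $h(\m,\n)$ be the minimal value of $\dim\Hom(y,x)$, and let $U\subset C_\m\times C_\n$ be the open set where it is attained. The open subscheme $\EE=\varpi^{-1}(U)$ is a vector bundle over $U$. We denote the dimension of its base and its rank by
\[
d=\dim C_\m+\dim C_\n,\qquad r=\dim W^1+\dim W^{-1}-\dim W^0+h(\m,\n)\;.
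\]

\begin{definition}
The \emph{generic extension} $\m\ast\n$ is the type of a general point of $\EE$. We put $g(\m,\n)=\rk(\m\ast\n)$.
\end{definition}

This is the operation of \cite{AL}, as made explicit in \cite[\S2]{LM2}. (In \cite{GM} the symbol $\ast$ has a different meaning.) Let $\EE^\circ\subset\EE$ be the dense open set of points of type $\m\ast\n$. By \eqref{eq:rk}, the type $\q$ of any point of $\EE$ satisfies $\rk(\q)\leq g(\m,\n)$, with equality precisely on $\EE^\circ$.

\begin{lemma}\label{lem:add}
Let $(\m,\n)=\sum_i(\m_i,\n_i)$. Then
\[
h(\m,\n)\leq\sum_{i,j}h(\m_i,\n_j)\;.
\]
If equality holds, then $g(\m,\n)\geq\sum_ig(\m_i,\n_i)$. If this is an equality too, then the direct sum of general points $z_i\in\EE^\circ_{\m_i,\n_i}$ lies in $\EE^\circ_{\m,\n}$, and hence $\m\ast\n=\sum_i\m_i\ast\n_i$.
\end{lemma}
\begin{proof}
Let $z_i$ lie over $(x_i,y_i)$. For a general choice, $\Hom(\bigoplus y_j,\bigoplus x_i)$ has dimension $\sum_{i,j}h(\m_i,\n_j)$. This gives the first inequality. In case of equality, $\bigoplus z_i$ lies in $\EE_{\m,\n}$, and its type is $\sum_i\m_i\ast\n_i$. The remaining claims follow.
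\end{proof}

We call a decomposition $(\m,\n)=\sum_i(\m_i,\n_i)$ \emph{additive} if both inequalities of Lemma \ref{lem:add} are equalities.

\subsection{Homogeneous pairs}

\begin{definition}\label{def:hom}
A pair $(\m,\n)$ is \emph{homogeneous} if, for all $k\geq1$,
\[
h(k\m,k\n)=k^2h(\m,\n)\qquad\text{and}\qquad k\m\ast k\n=k(\m\ast\n)\;.
\]
Equivalently, the decomposition of $(k\m,k\n)$ into $k$ copies of $(\m,\n)$ is always additive.
\end{definition}

\begin{example}\label{ex:sum}
If $\m\ast\n=\m+\n$, then $(\m,\n)$ is homogeneous.
\end{example}
\begin{proof}
Write $\partial^i:W^i\to W^{i+1}$ for the map $\gamma\mapsto A_\n\gamma-\gamma A_\m$. A point of $\Sigma$ has type $\m+\n$ exactly when $\alpha$ lies in the image of $\partial^0$. In every fiber of $\varpi$ such points form a subspace of dimension $r_0=\operatorname{rank}\partial^0+\dim\ker\partial^{-1}$. So $\m\ast\n=\m+\n$ if and only if $r=r_0$. Dilation by $k$ multiplies $r_0$ by $k^2$, and by Lemma \ref{lem:add} it multiplies $r$ by at most $k^2$. Hence the equality $r=r_0$ persists, which gives both conditions.
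\end{proof}

The next lemma is a variant of the regularity lemma of \cite{IQS}.

\begin{lemma}\label{lem:div}
For all $k,l\geq1$, the number $h(k\m,l\n)$ is divisible by $kl$, and $g(k\m,k\n)$ is divisible by $k$.
\end{lemma}
\begin{proof}
Let $K=\C(s_1,t_1,s_2,t_2)$. Both numbers are given by generic ranks, so we may compute them over $\overline K$. Let $D_1$ be the cyclic $K$-algebra of degree $k$ with parameters $(s_1,t_1)$, and let $D_2$ be the one of degree $l$ with parameters $(s_2,t_2)$. The algebra $D_2\otimes_KD_1^{\mathrm{op}}$ is a central localization of a quantum torus. It is a finite-dimensional domain, hence a division algebra, and so is $D_1$. Fix isomorphisms $D_1\otimes_K\overline K\cong M_k(\overline K)$ and $D_2\otimes_K\overline K\cong M_l(\overline K)$.

We have $C_{k\m}=C_\m\otimes M_k$. So the pairs with $B'\in C_\m\otimes D_1$ and $B''\in C_\n\otimes D_2$ are Zariski dense. For such a pair, \eqref{eq:cocycle} is given by a matrix with entries in $D_2\otimes D_1^{\mathrm{op}}$, each entry acting on the $kl$-dimensional space $\Hom(\overline K^k,\overline K^l)$. By Gaussian elimination, the dimension of its cokernel is divisible by $kl$.

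For the second claim take $l=k$, and take both $B'$ and $B''$ with entries in $D_1$. Then \eqref{eq:cocycle} is defined over $K$ on the space of pairs $(\alpha,\beta)$ with entries in $D_1$. It follows that the points with all entries in $D_1$ are dense in $\EE_{k\m,k\n}$. At such a point every power of $A$ is a matrix over $D_1$, so its rank is divisible by $k$.
\end{proof}

\begin{proposition}\label{prop:stable}
For all $\m,\n\in\Mult$ there are integers $\bar h(\m,\n)$ and $\bar g(\m,\n)$ such that
\[
h(k\m,l\n)=kl\,\bar h(\m,\n),\qquad g(k\m,k\n)=k\,\bar g(\m,\n)
\]
for all sufficiently large $k$ and $l$. In particular, $(k\m,k\n)$ is homogeneous for all sufficiently large $k$.
\end{proposition}
\begin{proof}
Let $\bar h$ be the smallest of the non-negative integers $h(k\m,l\n)/kl$, attained at $(k_0,l_0)$. By Lemma \ref{lem:add}, $h$ is subadditive in each variable. Dividing $k$ by $k_0$ and $l$ by $l_0$ with remainder, we get $h(k\m,l\n)\leq kl\,\bar h+O(k+l)$. By Lemma \ref{lem:div} there is $k_1$ such that $h(k\m,l\n)=kl\,\bar h$ for all $k,l\geq k_1$.

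Lemma \ref{lem:add} now shows that $k\mapsto g(k\m,k\n)$ is superadditive in the range $k\geq k_1$. The integers $g(k\m,k\n)/k$ are bounded. Let $\bar g$ be their maximum over $k\geq k_1$. Superadditivity gives $g(k\m,k\n)\geq k\bar g-O(1)$, and Lemma \ref{lem:div} forces $g(k\m,k\n)=k\bar g$ for large $k$.
\end{proof}

We have $\bar h(k\m,l\n)=kl\,\bar h(\m,\n)$ and $\bar g(k\m,k\n)=k\,\bar g(\m,\n)$. We use these rules to extend both functions to arguments in $\Q_{\geq0}^{\Seg}$. Below, convexity always refers to rational points.

The function $\bar h(\cdot,\n)$ is convex. Moreover,
\begin{equation}\label{eq:concave}
\text{$\bar g(\cdot,\n)$ is concave on every convex set on which $\bar h(\cdot,\n)$ is affine.}
\end{equation}
Indeed, for a convex combination $\m=\sum_i\lambda_i\m_i$ in such a set, apply Lemma \ref{lem:add} to $(k\m,k\n)=\sum_i(k\lambda_i\m_i,k\lambda_i\n)$, with $k$ sufficiently divisible.

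\subsection{Regions of linearity}
We now place a given pair at a vertex of a simplex on which $\bar h$ and $\bar g$ are affine. A concave function may jump at the boundary of its domain, so the directions in which we move have to be chosen with care.

\begin{lemma}\label{lem:inj}
Let $\ii\in\Mult$ be the dimension vector of an injective representation $I$ of $\mathsf Q$. Then, for all $\m,\n\in\Mult$,
\[
h(\m+\ii,\n)\geq h(\m,\n),\qquad g(\m+\ii,\n)\leq g(\m,\n)+n\dim V_\ii\;.
\]
The same inequalities hold for $\bar h$ and $\bar g$.
\end{lemma}
\begin{proof}
Let $C^\flat\subset C_{\m+\ii}$ be the subspace of representations of $\mathsf Q$ which preserve a fixed subspace of dimension vector $\m$. As in \cite{Sc}, the differential of the action map $G_{\m+\ii}\times C^\flat\to C_{\m+\ii}$ at a point $(1,\xi\oplus I)$ has cokernel $\Ext^1_{\mathsf Q}(\xi,I)=0$. So this map is dominant, and its source is irreducible.

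Consequently, for general $(x,y)\in C_{\m+\ii}\times C_\n$, the module $x$ has a submodule isomorphic to some $x'$ with $(x',y)\in U_{\m,\n}$. The inclusion $\Hom(y,x')\subset\Hom(y,x)$ gives the first inequality. Any extension $z$ of $x$ by $y$ contains an extension $z'$ of $x'$ by $y$, of codimension $\dim V_\ii$. The rank of $A^i$ on $z$ exceeds its rank on $z'$ by at most $\dim V_\ii$, and $A^n=0$. This gives the second inequality. Dilating $\m$, $\n$ and $\ii$ gives the last assertion.
\end{proof}

\begin{proposition}\label{prop:simplex}
Let $\m,\n\in\Mult$ and $s=|\Seg|$. There are affinely independent points $\m_0=\m,\m_1,\dots,\m_s$ in $\Q_{\geq0}^{\Seg}$ such that the decomposition
\[
\Big(k\sum_{i=0}^s\m_i,\;(s+1)k\n\Big)=\sum_{i=0}^s(k\m_i,k\n)
\]
is additive for all sufficiently divisible $k$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:stable}, it is enough to find a simplex with such vertices on which $\bar h(\cdot,\n)$ and $\bar g(\cdot,\n)$ are affine. We use the following elementary principle. If a convex or concave function on a simplex agrees, at one point of the relative interior, with the affine interpolation of its values at the vertices, then it is affine.

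Let $\cc\in\Q_{\geq0}^{\Seg}$ and let $\ii$ be as in Lemma \ref{lem:inj}. We claim that both functions are affine on the segment from $\cc$ to $\cc+\lambda\ii$, for small $\lambda>0$. For positive integers $k$ with $k\cc\in\Mult$, put
\[
u_k=\bar h(k\cc+\ii,\n)-\bar h(k\cc,\n),\qquad v_k=\bar g(k\cc+\ii,k\n)-\bar g(k\cc,k\n)\;.
\]
These integers are the slopes of the chords of the two functions between $\lambda=0$ and $\lambda=1/k$. The sequence $u_k$ is non-increasing by convexity and non-negative by Lemma \ref{lem:inj}. So it is eventually constant, and $\bar h(\cdot,\n)$ is affine on a short segment. By \eqref{eq:concave}, the sequence $v_k$ is then eventually non-decreasing. It is bounded above by Lemma \ref{lem:inj}, so it too is eventually constant. This proves the claim.

Since $\mathsf Q$ is acyclic, the dimension vectors $\ii_1,\dots,\ii_s$ of its indecomposable injective representations form a basis of $\Q^{\Seg}$. Suppose that both functions are affine on the simplex with vertices $\m_0,\dots,\m_{j-1}$. Let $\cc$ be its barycenter, and put $\m_j=\cc+\lambda\ii_j$ with $\lambda$ as in the claim. The midpoint of $\cc$ and $\m_j$ lies in the relative interior of the enlarged simplex. The principle shows first that $\bar h(\cdot,\n)$ is affine on this simplex, and then, by \eqref{eq:concave}, that $\bar g(\cdot,\n)$ is affine on it.
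\end{proof}

\subsection{Absence of divisors}

\begin{proposition}\label{prop:nodiv}
Let $(\m,\n)=\sum_i(\m_i,\n_0)$ be an additive decomposition in which the $\m_i$ affinely span $\Q^{\Seg}$. Let $\Omega\subset C_\n$ be the image of $\EE^\circ$, which is open. Then, over $\Omega$, the complement of $U$ in $C_\m\times C_\n$ and the complement of $\EE^\circ$ in $\EE$ both have codimension at least two.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:add} we may choose a point $z=\bigoplus_iz_i\in\EE^\circ$. Let $\psi$ be a regular function on $\EE$ with $\psi(z)\neq0$, which transforms under $G_\m\times G_\n$ by a character. Write this character as a product of powers of determinants, with exponents $\chi'=(\chi'_\Delta)$ for $G_\m$ and $\chi''=(\chi''_\Delta)$ for $G_\n$. The scalar automorphisms of each summand $z_i$ fix $z$. Therefore
\[
\langle\chi',\m_i\rangle+\langle\chi'',\n_0\rangle=0\qquad\text{for all }i\;.
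\]
The spanning assumption gives $\chi'=0$. So every such $\psi$ is $G_\m$-invariant.

Let $D$ be an irreducible hypersurface of $C_\m\times C_\n$ which is disjoint from $U$. It is stable under the connected group $G_\m\times G_\n$, so its equation is a function $\psi$ of the above kind. By \S\ref{sec:orbits}, this $G_\m$-invariant polynomial depends only on $y\in C_\n$. It has no zeros on $\EE^\circ$, hence none on $\Omega$. This proves the first assertion.

Now let $D$ be an irreducible divisor of $\EE$ which is disjoint from $\EE^\circ$. Since $\EE$ is a vector bundle over an open subset of an affine space, $D$ is the divisor of a regular function $\psi$. Again $D$ is stable under the group, and by Rosenlicht's lemma on units $\psi$ transforms by a character. Hence $\psi$ is $G_\m$-invariant. The scalars of $V_\m$ rescale the fibers of $\varpi$, so $\psi$ is a function on $U$. By the previous paragraph its denominator depends only on $y$. Being an invariant polynomial in $x$ with coefficients in $\C(C_\n)$, the function $\psi$ depends only on $y$. As before it has no zeros on $\Omega$, so $D$ has no points over $\Omega$.
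\end{proof}

\section{Vanishing cycles on the variety of extensions}

\subsection{The sheaves}
We keep the notation of \S\ref{sec:ext}. Let $P\subset E^-(V)$ be the space of operators which preserve $V_\n$. On $X=X_{\m,\n}=E^+(V)\times P$ consider the $G_\m\times G_\n$-invariant function
\[
f(A,B)=\tr\big((A-A_0)B\big)\;.
\]
For each orbit $O_\q\subset E^+(V)$ we define an equivariant perverse sheaf
\[
\Phi(\q)=\Phi_{\m,\n}(\q)=\phi_f\big(\IC_\q\boxtimes\,\C_P[\dim P]\big)\;,
\]
and we abbreviate $\Phi=\Phi(\m\ast\n)$.

\begin{lemma}\label{lem:Phi}
The sheaf $\Phi(\q)$ is supported on the set of points $(A,B)\in\Sigma$ with $A\in\overline O_\q$. The restriction of $\Phi$ to $\EE^\circ$ is a local system of rank one, placed in degree $-d-r$.
\end{lemma}
\begin{proof}
By equivariance, the singular support of $\IC_\q$ consists of commuting pairs $(A,B)$ with $A\in\overline O_\q$. The derivative of $f$ along $E^+(V)$ is $B$. Its derivative along $P$ vanishes exactly when $A-A_0\in W^1$. So the first claim follows from (V1).

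Near a point of $\EE^\circ$, the sheaf $\IC_{\m\ast\n}$ is the shifted constant sheaf on $O=O_{\m\ast\n}$. By the same computation, the critical scheme of $f$ on $O\times P$ is the scheme-theoretic intersection of $O\times P$ with $\Sigma$. Near our point, $\Sigma$ is the smooth scheme $\EE^\circ$, which is contained in $O\times P$. So the critical scheme is smooth there. As $f$ vanishes on $\Sigma$, (V2) applies.
\end{proof}

When $\n=0$ we have $\Sigma=\EE^\circ=C_\m$. In this case we write $\mu_\m(\q)=\Phi_{\m,0}(\q)$, which is a perverse sheaf on $C_\m$.

\begin{lemma}\label{lem:mu}
The sheaf $\mu_\m(\m)$ is the constant sheaf on $C_\m$ in degree $-\dim C_\m$. If $\m'\neq\m$, then $\HH^{-\dim C_\m}(C_\m,\mu_\m(\m'))=0$.
\end{lemma}
\begin{proof}
The first claim follows from Lemma \ref{lem:Phi}, since $C_\m$ is a vector space. We have $\dim E^-(V_\m)-\dim C_\m=\dim O_\m$. So by (V5), the group in the second claim is the costalk of $\IC_{\m'}$ at $A_\m$ in degree $\dim O_\m$. It is dual to the stalk in degree $-\dim O_\m$, which vanishes for $\m'\neq\m$ by the support condition.
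\end{proof}

Put $j_0=r-\dim W^{-1}$.

\begin{lemma}\label{lem:push}
There is a $G_\m\times G_\n$-equivariant decomposition
\[
\varpi_*\Phi(\q)\cong\bigoplus_j\KK_j(\q)[r+j-j_0]\;,
\]
where $\KK_j(\q)$ is a perverse sheaf on $C_\m\times C_\n$ isomorphic to
\[
\bigoplus_{\m',\n'}\big(\mu_\m(\m')\boxtimes\mu_\n(\n')\big)^{\oplus c_j(\q;\m',\n')}\;.
\]
Moreover, $c_j(\q;\m,\n)=0$ for all $j>j_0$ and all $\q$.
\end{lemma}
\begin{proof}
Let $T$ act with weight $0$ on $V_\m$ and weight $1$ on $V_\n$.Then $X^0=X_{\m,0}\times X_{\n,0}$ and $\Sigma\subset X^+$. Hence $\Hyp\Phi(\q)=\varpi_*\Phi(\q)$. All weights on $P=P^0\oplus W^{-1}$ are non-negative, so
\[
\Hyp\big(\IC_\q\boxtimes\,\C_P[\dim P]\big)=\Hyp\IC_\q\boxtimes\,\C_{P^0}[\dim P^0+\dim W^{-1}]\;.
\]
The decomposition now follows from (V4), \eqref{eq:res} and (V3).

Since $\Phi(\q)$ is perverse on the manifold $\EE$, the stalks of $\varpi_*\Phi(\q)$ on $U$ vanish in degrees below $-d-r$. If $c_j(\q;\m,\n)\neq0$, then by Lemma \ref{lem:mu} this complex has a constant summand in degree $-d-r-(j-j_0)$. So $j\leq j_0$.
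\end{proof}

The bound $j\leq j_0$ is due to Droschl (see \cite[Theorem 2.1]{Dr}). In view of it and of Proposition \ref{prop:socle}, our task is to show that $c_{j_0}(\m\ast\n;\m,\n)\neq0$.

\subsection{Sections}
Let $\KK=\KK_{j_0}(\m\ast\n)$. Since $\KK[r]$ is a direct summand of $\varpi_*\Phi$, for every open set $N\subset C_\m\times C_\n$ we obtain an inclusion
\begin{equation}\label{eq:incl}
\HH^{-d}(N,\KK)\subset\HH^{-d-r}(\varpi^{-1}N,\Phi)\;.
\end{equation}

\begin{lemma}\label{lem:germ}
Let $N$ be connected and open in the classical topology, and let $z\in\EE^\circ\cap\varpi^{-1}N$.
\begin{enumerate}
\item\label{it:g1} Under \eqref{eq:incl}, every non-zero class in $\HH^{-d}(N,\KK)$ has a non-zero germ at $z$. In particular, the generic rank of $\KK$ is at most one.
\item\label{it:g2} If some class in $\HH^\bullet(\varpi^{-1}N,\Phi)$ has a non-zero germ at $z$, then $\HH^{-d}(N,\KK)\neq0$.
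\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:hartogs}, a class as in \eqref{it:g1} remains non-zero on $N\cap U$. So its image is non-zero on the connected manifold $\varpi^{-1}(N\cap U)$. By Lemmas \ref{lem:hartogs} and \ref{lem:Phi}, it has a non-zero germ at $z$. The stalk $\Phi_z$ is one-dimensional, so taking for $N$ a small ball around a general point bounds the rank.

In \eqref{it:g2} we may assume that the class has degree $-d-r$. Its germ is non-zero at all points near $z$, and $\varpi$ is an open map on $\EE$. Viewed as a class of $\varpi_*\Phi$, it therefore has a non-zero germ on a non-empty open set. At a general point, $\KK[r]$ is the only summand in Lemma \ref{lem:push} that can have cohomology in degree $-d-r$. So the component of our class in $\HH^{-d}(N,\KK)$ is non-zero.
\end{proof}

Balls in $C_\m$ and $C_\n$ will be open, and taken with respect to the standard Hermitian norms.

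\begin{definition}
We say that $(\m,\n)$ has a \emph{left section} at $y\in C_\n$ if $\HH^{-d}(C_\m\times\BB,\KK)\neq0$ for some ball $\BB\subset C_\n$ centered at $y$. A \emph{right section} at $x\in C_\m$ is defined in the same way, using sets $\BB\times C_\n$.
\end{definition}

\begin{proposition}\label{prop:LR}
If $(\m,\n)$ has a left section at some point and a right section at some point, then $c_{j_0}(\m\ast\n;\m,\n)=1$. In that case it has left and right sections at all points.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:germ}\eqref{it:g1}, at most one of the summands $\mu_\m(\m')\boxtimes\mu_\n(\n')$ of $\KK$ has full support. By Lemma \ref{lem:hartogs}, the other summands have no cohomology in degree $-d$ on any open set. So a summand of full support exists, and it carries both sections.

Restricting the left section to $C_\m\times\{y\}$, for general $y\in\BB$, we get a non-zero class in $\HH^{-\dim C_\m}(C_\m,\mu_\m(\m'))$. Lemma \ref{lem:mu} gives $\m'=\m$. In the same way the right section gives $\n'=\n$. By Lemma \ref{lem:mu} this summand is constant, which proves the last assertion.
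\end{proof}

\begin{remark}\label{rem:sym}
Left and right play symmetric roles. Passing to dual spaces and transposed operators, and reversing the grading by $i\mapsto n+1-i$, defines an involution $\m\mapsto\m^\vee$. It identifies the objects $X$, $f$, $\Sigma$, $\EE^\circ$ and $\KK$ for $(\m,\n)$ with those for $(\n^\vee,\m^\vee)$, and it exchanges left and right sections.
\end{remark}

\section{Proof of the main theorem}

We first construct left sections for the pairs of Proposition \ref{prop:nodiv}.

\begin{lemma}\label{lem:exist}
Let $(\m,\n)=\sum_i(\m_i,\n_0)$ be an additive decomposition in which the $\m_i$ affinely span $\Q^{\Seg}$. Then $(\m,\n)$ has a left section at every point $y$ of the image $\Omega$ of $\EE^\circ$ in $C_\n$.
\end{lemma}
\begin{proof}
Choose a ball $\BB\subset\Omega$ centered at $y$, and put $N=U\cap(C_\m\times\BB)$. Removing an analytic subset of codimension at least two from a complex manifold does not change its fundamental group. Hence, by Proposition \ref{prop:nodiv}, the manifolds $N$, $\varpi^{-1}N$ and $\EE^\circ\cap\varpi^{-1}N$ are simply connected. So the local system of Lemma \ref{lem:Phi} has a nowhere vanishing section on $\EE^\circ\cap\varpi^{-1}N$.

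By Proposition \ref{prop:nodiv} and Lemma \ref{lem:hartogs}, this section extends to a class in $\HH^{-d-r}(\varpi^{-1}N,\Phi)$. Lemma \ref{lem:germ}\eqref{it:g2} gives $\HH^{-d}(N,\KK)\neq0$. Finally, the complement of $N$ in $C_\m\times\BB$ has codimension at least two. Applying Lemma \ref{lem:hartogs} to $\KK$, we get $\HH^{-d}(C_\m\times\BB,\KK)\neq0$.
\end{proof}

The following lemma carries a section down to the terms of an additive decomposition. For those terms the divisors excluded in Proposition \ref{prop:nodiv} may well be present.

\begin{lemma}\label{lem:descent}
Let $(\m,\n)=\sum_i(\m_i,\n_i)$ be an additive decomposition. Let $z_i\in\EE^\circ_{\m_i,\n_i}$ be points over $(x_i,y_i)$ such that $z=\bigoplus_iz_i$ lies in $\EE^\circ_{\m,\n}$. If $(\m,\n)$ has a left section at $y=\bigoplus_iy_i$, then each $(\m_i,\n_i)$ has a left section at $y_i$.
\end{lemma}
\begin{proof}
Let $T$ act with weight $i$ on $V_{\m_i}\oplus V_{\n_i}$. This action factors through $G_\m\times G_\n$ and fixes $z$. The fixed locus is $X^0=\prod_iX_{\m_i,\n_i}$, and $f|_{X^0}$ is the sum of the corresponding functions on the factors.

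Take a non-zero class in $\HH^{-d}(C_\m\times\BB,\KK)$, where $\BB$ is centered at $y$. The ball $\BB$ is stable under the unit circle of $T$. There is no cohomology below degree $-d$, so the class lifts to equivariant cohomology. Since the decomposition of Lemma \ref{lem:push} is equivariant, we obtain a class
\[
\sigma\in\HH_T^{-d-r}\big(\varpi^{-1}(C_\m\times\BB),\Phi\big)\;.
\]
By Lemma \ref{lem:germ}\eqref{it:g1}, its germ at $z$ generates $\HH_T^\bullet(\Phi_z)$, which is a free $\C[t]$-module of rank one.

Choose balls $\BB_i$ centered at $y_i$ with $\prod_i\BB_i\subset\BB$, and let $\Sigma_i$ be the part of $\Sigma_{\m_i,\n_i}$ lying over $C_{\m_i}\times\BB_i$. Restrict $\sigma$ to $\prod_i\Sigma_i$, which is open in $\Sigma\cap X^0$. By Lemma \ref{lem:loc}, a multiple of this restriction by a power of $t$ lifts to a class
\[
\sigma'\in\HH_T^\bullet\Big(\prod_i\Sigma_i,\;\Hyp\Phi\Big)\;.
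\]
The germ of $\sigma'$ at $z$ is non-zero, because the germ of $\sigma$ is not a torsion element.

By (V4), \S\ref{sec:ind} and (V3), the complex $\Hyp\Phi$ is equivariantly a direct sum of shifts of perverse sheaves of the form
\[
\mathcal G=\boxtimes_i\,\Phi_{\m_i,\n_i}(\q_i)\;,
\]
where $\boxtimes_i\IC_{\q_i}$ occurs, up to shift, in $\Hyp\IC_{\m\ast\n}$. The last complex is supported in $\overline O_{\m\ast\n}$. So by \eqref{eq:rk} and additivity,
\begin{equation}\label{eq:upper}
\sum_i\rk(\q_i)\leq g(\m,\n)=\sum_i\rk(\m_i\ast\n_i)\;.
\end{equation}
The torus acts trivially on $X^0$ and $\mathcal G$ is perverse. Hence the equivariant cohomology of $\mathcal G$, on any subset, is its ordinary cohomology tensored with $\C[t]$. Taking a suitable component of $\sigma'$, we find a summand $\mathcal G$ and an ordinary class $\sigma''\in\HH^\bullet(\prod_i\Sigma_i,\mathcal G)$ whose germ at $z=(z_i)_i$ is non-zero.

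In particular, $\Phi_{\m_i,\n_i}(\q_i)$ has a non-zero stalk at $z_i$ for every $i$. By Lemma \ref{lem:Phi} this gives $O_{\m_i\ast\n_i}\subset\overline O_{\q_i}$. Comparing with \eqref{eq:upper} and using \eqref{eq:rk}, we conclude that $\q_i=\m_i\ast\n_i$ for all $i$.

Now fix $i$, and restrict $\sigma''$ to the copy of $\Sigma_i$ on which the other coordinates are the points $z_j$. The stalks at those points are one-dimensional. We obtain a class in $\HH^\bullet(\Sigma_i,\Phi_{\m_i,\n_i}(\m_i\ast\n_i))$ with a non-zero germ at $z_i$. By Lemma \ref{lem:germ}\eqref{it:g2}, the pair $(\m_i,\n_i)$ has a left section at $y_i$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(\m,\n)$ be a homogeneous pair of multisegments. Then
\[
Z(\m\ast\n)\hookrightarrow Z(\m)\times Z(\n)\;.
\]
Equivalently, $L(\m\ast\n)$ is a quotient of $L(\m)\times L(\n)$.
\end{theorem}
\begin{proof}
Let $k$ be sufficiently divisible. Proposition \ref{prop:simplex} gives an additive decomposition which satisfies the hypothesis of Lemma \ref{lem:exist} and has $(k\m,k\n)$ as one of its terms. By Lemma \ref{lem:add}, there are points $z_i$ as in Lemma \ref{lem:descent}. Lemmas \ref{lem:exist} and \ref{lem:descent} then show that $(k\m,k\n)$ has a left section at some point.

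By Remark \ref{rem:sym}, the same argument for $(\n^\vee,\m^\vee)$ shows that $(k\m,k\n)$ has a right section at some point, again for all sufficiently divisible $k$. Fix a $k$ for which both statements hold. By Proposition \ref{prop:LR}, the pair $(k\m,k\n)$ has left and right sections at all points.

Since $(\m,\n)$ is homogeneous, the decomposition of $(k\m,k\n)$ into $k$ copies of $(\m,\n)$ is additive. Applying Lemma \ref{lem:descent} and its mirror image to this decomposition, we see that $(\m,\n)$ has a left section and a right section. Proposition \ref{prop:LR} gives $c_{j_0}(\m\ast\n;\m,\n)=1$.

By Lemma \ref{lem:push}, all the numbers $c_j(\q;\m,\n)$ with $j>j_0$ vanish. The embedding follows from Proposition \ref{prop:socle}, and the second form of the statement follows from \eqref{eq:ZL}.
\end{proof}

\begin{remark}
By \cite[Theorem 2.1]{Dr}, the numbers $c_j(\q;\m,\n)$, for the largest $j$ that occurs, are the multiplicities in the image of the leading term of the standard intertwining operator $Z(\n)\times Z(\m)\to Z(\m)\times Z(\n)$. Our proof thus shows in addition that, for a homogeneous pair, $Z(\m\ast\n)$ occurs exactly once in that image.
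\end{remark}

The first part of the following corollary is the unconditional form of our result. The second relates it to the questions of \cite{GM}.

\begin{corollary}\label{cor:main}
Let $\m$ and $\n$ be arbitrary multisegments.
\begin{enumerate}
\item For all sufficiently large $k$ we have
\[
Z(k\m\ast k\n)\hookrightarrow Z(k\m)\times Z(k\n)\quad\text{and}\quad L(k\m)\times L(k\n)\twoheadrightarrow L(k\m\ast k\n)\;.
\]
\item If $\m\ast\n=\m+\n$, then $L(\m+\n)$ is a quotient of $L(\m)\times L(\n)$. If $(\m,\n)$ is homogeneous and $\m\ast\n\neq\m+\n$, then $L(\m)\times L(\n)$ is not cyclic.
\end{enumerate}
\end{corollary}
\begin{proof}
The first part follows from Theorem \ref{thm:main} and Proposition \ref{prop:stable}. In the second part, the first claim follows from Theorem \ref{thm:main} and Example \ref{ex:sum}. For the last claim, the theorem provides the irreducible quotient $L(\m\ast\n)$, which differs from $L(\m+\n)$.
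\end{proof}

\end{document}
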